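# Querying Log Data with Metric Temporal Existential Rules

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine which joins can be combined with existential rules in datalogMTL over dense time without losing decidability. We introduce *anchored* programs, which include datalogMTL and the temporal extensions of linear rules, warded rules and Horn *DL-Lite*. Answering conjunctive queries with metric operators over such programs is decidable under the standard open-world semantics. If rule heads carry at most $w$ anonymous objects, the problem is $(w+1)$-ExpSpace-complete for combined complexity and $w$-ExpSpace-complete for data complexity. Without this bound it is Tower-complete, even for linear rules. We also prove that adding any one non-anchored join shape to linear rules leads to undecidability. Finally, we rewrite linear and *DL-Lite* programs to plain datalogMTL, so their data complexity stays in PSpace.

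## 1. Introduction

In this paper, we study ontology-based access to temporal data that implies the existence of objects it does not name. We begin with an example from turbine monitoring, the setting for which Brandt, Kalaycı, Ryzhikov, Xiao and Zakharyaschev (2018) designed the language datalogMTL.

### 1.1 Unnamed objects in log data

Suppose that, after every active power trip of a turbine, some engineer watches the turbine for 24 hours. The log records the trips but not the engineers. An auditor wants to know when one and the same engineer had been watching for the past 12 hours. The rules are

$$\exists u\, \boxplus_{[0,24h]} \mathsf{watches}(u,v) \leftarrow \mathsf{ActivePowerTrip}(v), \tag{1}$$

$$\mathsf{Supervised}(v) \leftarrow \mathsf{Turbine}(v) \land \boxminus_{[0,12h]} \mathsf{watches}(u,v). \tag{2}$$

With trips at $0h$ and $20h$, the certain answers are the moments in $[12h,24h]$ and $[32h,44h]$. Somebody is watching throughout $[0h,44h]$, but the two trips may have been given to different people. So the answers depend on the identity of anonymous objects over time. Moreover, a trip that lasts for an interval creates a continuum of such objects.

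### 1.2 Existential rules and time

Existential axioms are central to OWL 2 QL and to the Datalog$^\pm$ languages. Brandt et al. (2018) excluded them and left their study open. They proved that datalogMTL is ExpSpace-complete, and Wałęga, Cuenca Grau, Kaminski and Kostylev (2019) showed that it is PSpace-complete for data complexity.

The closest earlier work is by Lanzinger, Nissl, Sallinger and Wałęga (2023). They showed that datalogMTL with existential rules is undecidable even for guarded and for weakly acyclic programs. They regained decidability for weakly acyclic programs by changing to a *uniform* semantics that restricts value invention.

Over discrete time, $\mathcal{EL}$ with next-time operators and rigid roles is undecidable (Bourgaux, Gnatenko, & Thomazo, 2025). Decidable cases are known for fragments of this logic (Gutiérrez-Basulto, Jung, & Kontchakov, 2016; Bourgaux et al., 2025) and for temporal *DL-Lite* (Artale et al., 2022). These results concern binary predicates and atomic or tree-shaped queries.

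To the best of our knowledge, decidability was open for the temporal extensions of linear rules (Calì, Gottlob, & Lukasiewicz, 2012) and of warded rules (Arenas, Gottlob, & Pieris, 2014; Gottlob & Pieris, 2015). The former generalise the existential axioms of OWL 2 QL. The latter underlie the Vadalog system (Bellomarini, Sallinger, & Gottlob, 2018).

### 1.3 Our contribution

We keep the standard semantics, dense time, punctual ranges and unrestricted recursion. We restrict only the joins. Roughly, a rule is *anchored* if every body atom connected to the anonymous objects of the head contains all of them. The *width* of a program bounds the number of anonymous objects in a head. Our results are as follows, where bounds without 'in' are completeness results.

| programs | combined complexity | data complexity |
|---|---|---|
| width 0, that is, datalogMTL (known) | ExpSpace | PSpace |
| anchored or warded, width $w$ | $(w+1)$-ExpSpace | $w$-ExpSpace |
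| linear, arity $w$ | $(w+1)$-ExpSpace | in PSpace |
| linear, warded or anchored, any width | Tower | elementary for each program |
| linear plus one non-anchored join shape | undecidable | undecidable |

In Section 3, we establish the complexity bounds. The canonical model may be infinitely deep, and a null may have a continuum of children. We show that the history of a tuple of nulls depends only on how and when its youngest member was created, and on the facts about constants. This gives a system of constraints on binary relations over time. Such systems are undecidable in general. Ours has $w$ levels, and the relations of each level can be stored in one word over a finite alphabet at the cost of one exponential.

In Section 4, we show that anchoring is the exact boundary of decidability among classes defined by the shapes of joins. In Section 5, we eliminate existential quantifiers from a class that contains linear rules and Horn *DL-Lite*.

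## 2. DatalogMTL$^\exists$

We use the syntax and semantics of Brandt et al. (2018), with existential quantifiers under the natural semantics of Lanzinger et al. (2023). The timeline is $\mathbb R$. *Intervals* are nonempty, and their endpoints are $\pm\infty$ or dyadic rationals given in binary. A *range* $\varrho$ is an interval with non-negative endpoints.

A *relational atom* is an expression $P(\bar\tau)$ with variables and constants $\bar\tau$. We count $\bot$ as a nullary relational atom. *Metric atoms* are defined by

$$A ::= P(\bar\tau) \mid \top \mid \boxplus_\varrho A \mid \boxminus_\varrho A \mid \Diamond^+_\varrho A \mid \Diamond^-_\varrho A \mid A\,\mathcal U_\varrho\, A \mid A\,\mathcal S_\varrho\, A .$$

An occurrence of an atom or variable is *safe* if it is not inside a left operand of $\mathcal U$ or $\mathcal S$. A *rule* has the form

$$\exists \bar z\, H \leftarrow A_1\land\dots\land A_k ,$$

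where $H$ is a relational atom prefixed by boxes. The *existential* variables $\bar z$ occur in $H$ only, and every other variable has a safe occurrence in the body. A *program* $\Pi$ is a finite set of rules. A *data instance* $\mathcal D$ is a finite set of facts $P(\bar c)@\iota$ with constants $\bar c$ and an interval $\iota$.

An *interpretation* has a domain containing the constants, and gives every relational atom $\alpha$ over the domain a *truth set* $\|\alpha\|\subseteq\mathbb R$. We set $\|\top\|=\mathbb R$, read $\land$ as intersection, and define

- $t\in\|\boxplus_\varrho A\|$ iff $t+\varrho\subseteq\|A\|$;
- $t\in\|\Diamond^+_\varrho A\|$ iff $(t+\varrho)\cap\|A\|\neq\emptyset$;
- $t\in\|A\,\mathcal U_\varrho A'\|$ iff $(t,t')\subseteq\|A\|$ for some $t'\in(t+\varrho)\cap\|A'\|$.

The past operators are symmetric. All operators are monotone. If a body is true at some moment, then each of its safe relational atoms is true at some moment.

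A rule is *satisfied* if, for every $t$, every assignment making the body true at $t$ extends to $\bar z$ so that $H$ is true at $t$. A *model* of $\Pi$ and $\mathcal D$ satisfies all rules, has $\iota\subseteq\|\alpha\|$ for all $\alpha@\iota\in\mathcal D$, and has $\|\bot\|=\emptyset$. If there is one, $\Pi$ and $\mathcal D$ are *consistent*.

The next notions adapt those of Calì, Gottlob and Kifer (2013) and Arenas et al. (2014). The *affected* argument positions form the least set containing every head position that holds

- an existential variable, or
- a variable all of whose safe body occurrences are at affected positions.

A body variable is *harmful* if all its safe occurrences are at affected positions, and *harmless* otherwise. A harmful variable that occurs in the head is *dangerous*. The *width* of $\Pi$ is the largest number of dangerous and existential variables in one rule.

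We call a rule **anchored** if its conjuncts can be split into two possibly empty groups $G$ and $G'$ such that

- $G'$ contains no dangerous variable and shares no harmful variable with $G$, and
- every relational atom in $G$ that contains a harmful variable contains all dangerous variables.

A rule is *linear* if its body is one relational atom prefixed by unary operators. It is *warded* if it is anchored with $G$ empty or of this form. A program is anchored, linear or warded if all its rules are. Rules without dangerous variables are always anchored, and the programs of width 0 are those of datalogMTL. We omit inequalities, since those between harmless terms can be stored as data.

**Example 1.** Rules (1) and (2) form a warded program of width 1. The rule $R(x,y)\leftarrow R'(x,y)\,\mathcal S_{[0,5]}\,R''(y,x)$ is anchored in every program. The rule $B(x)\leftarrow R(x,y)\land A(y)$ is not anchored if both $x$ and $y$ are harmful.

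A *query* is a formula $q(\bar x)=\exists\bar y\,(A_1\land\dots\land A_k)$ in which every variable has a safe occurrence. There is no restriction on its joins. A pair $(\bar c,\iota)$ is a *certain answer* if $q(\bar c)$ is true throughout $\iota$ in all models. For *data complexity*, $\Pi$ and $q$ are fixed.

**Proposition 2.** *Query answering and inconsistency are polynomially reducible to each other. The reductions preserve anchoredness and width, and they take fixed programs and queries to fixed ones.*

*Proof.* Given $q$, add the rules

$$\mathsf{Ok}\leftarrow\mathsf{Ans}(\bar x)\land A_1\land\dots\land A_k,\qquad \bot\leftarrow\boxminus_{[0,\infty)}\mathsf{Ok}\land\boxplus_{[0,\infty)}\mathsf{Ok}.$$

Add facts saying that $\mathsf{Ans}(\bar c)$ holds everywhere and $\mathsf{Ok}$ holds outside $\iota$. The result is consistent iff some original model falsifies $q(\bar c)$ somewhere in $\iota$. For the converse reduction, query a fresh nullary predicate. ∎

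Let $\exp_0(n)=n$ and $\exp_{k+1}(n)=2^{\exp_k(n)}$. The class $k$-ExpSpace consists of the problems solvable in space $\exp_k(n^{O(1)})$, so 0-ExpSpace is PSpace. The class Tower allows space $\exp_{e(n)}(1)$ for elementary $e$, and hardness for it is under elementary reductions (Schmitz, 2016).

## 3. Complexity of answering anchored queries

### 3.1 The canonical model

A program is in *normal form* if its rules are of two kinds. *Plain* rules have a relational atom as the head and no existential variables. *Generating* rules have the form

$$\exists z\,N(\bar x,z)\leftarrow T(\bar x)$$

with distinct variables $\bar x$, and there is at most one for each $N$.

Consider a rule $\exists z_1\dots z_n\,O\,P(\bar\tau)\leftarrow B$ with a prefix $O$ of boxes and non-existential head variables $\bar x$. Using fresh predicates, we replace it by

$$N_0(\bar x)\leftarrow B,\qquad \exists z_i\,N_i(\bar x,z_1,\dots,z_i)\leftarrow N_{i-1}(\bar x,z_1,\dots,z_{i-1}),\qquad P(\bar\tau)\leftarrow O^*N_n(\bar x,\bar z).$$

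Here $1\le i\le n$, and $O^*$ has $\Diamond^-$ in place of $\boxplus$ and $\Diamond^+$ in place of $\boxminus$. This preserves certain answers, anchoredness and width. So let $\Pi$ be in normal form and of width at most $w$, and let $C$ be the set of constants in $\Pi$ and $\mathcal D$.

Close the set of constants under the terms $f_N(\bar b,s)$, for $s\in\mathbb R$. We call these terms *nulls*. The null $a=f_N(\bar b,s)$ has *birth time* $s$, *birth atom* $N(\bar b,a)$ and *trigger* $T(\bar b)$. Its *parents* are the nulls in $\bar b$, and its *rank* is its depth as a term.

Let $\mathfrak C^0$ contain just the data. We obtain $\mathfrak C^{\xi+1}$ from $\mathfrak C^\xi$ by applying all plain rules once, and by making the birth atom of $f_N(\bar b,s)$ true at $s$ whenever its trigger is. At limit ordinals we take unions. The fixpoint $\mathfrak C$ is the *canonical model*. In this construction, $\bot$ is an ordinary atom.

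**Lemma 3.**

(i) *Let $\mathfrak M$ satisfy the rules of $\Pi$. Let $h$ map constants into $\mathfrak M$, fix those of $\Pi$, and send the facts of $\mathcal D$ to facts true in $\mathfrak M$. Then $h$ extends to nulls so that every atom true at $t$ in $\mathfrak C$ is sent to an atom true at $t$ in $\mathfrak M$. In particular, $\Pi$ and $\mathcal D$ are consistent iff $\bot$ never holds in $\mathfrak C$.*

(ii) *True atoms of $\mathfrak C$ contain only constants from $C$ and at most $w$ nulls, all at affected positions. In every true body, the harmless variables take values in $C$.*

(iii) *If a null is an argument of an atom true in $\mathfrak C^\xi$, then its trigger holds at its birth time in some $\mathfrak C^\eta$ with $\eta<\xi$.*

*Proof.* For (i), proceed by recursion on rank. Let $h(f_N(\bar b,s))$ be a witness for $\exists z\,N(h(\bar b),z)$ at $s$ if there is one, and arbitrary otherwise. All three claims follow by induction on $\xi$. For (i) use monotonicity. For (ii) use that a harmless variable has a safe occurrence at an unaffected position. ∎

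Now let $\Pi$ be anchored. Consider a plain rule $H\leftarrow G\land G'$ with dangerous variables, and let $\bar u$ list its harmless variables. We replace it by

$$K(\bar u)\leftarrow G'\land\bigwedge_{u\in\bar u}\mathsf{Dom}(u),\qquad H\leftarrow G\land K(\bar u),$$

and add $\mathsf{Dom}(c)@(-\infty,\infty)$ to the data for all $c\in C$. By Lemma 3(ii), $\mathfrak C$ is unchanged on the old predicates. Thus we can assume:

$(\star)$ every relational body atom that contains a harmful variable contains all dangerous variables of its rule.

A set of nulls is a *clique* if, of any two of them, one is a parent of the other. A nonempty finite clique has a unique member of greatest rank, its *youngest* null. All other members are parents of that null.

**Lemma 4.** *Under $(\star)$, the nulls of any atom true in $\mathfrak C$ form a clique.*

*Proof.* We use induction on stages. For a birth atom, the parents form a clique because they occur in the trigger. If the head of a plain rule contains nulls, take a safe body atom with a dangerous variable. It is true at an earlier stage, and by $(\star)$ it contains all nulls of the head. ∎

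### 3.2 A system of constraints on the timeline

We now describe $\mathfrak C$ without using nulls. The idea of tracing the youngest null back to its trigger comes from query rewriting for atemporal linear rules (Calì et al., 2012). Here we must also keep track of birth times.

In this subsection, atoms are built from constants in $C$ and *placeholders*, which stand for nulls. We write $\mathrm{pl}(\alpha)$ for the set of placeholders of $\alpha$, and call $\alpha$ *ground* if this set is empty.

A *seed* is an atom $\sigma=N(\bar b,y)$ with at most $w$ placeholders, where $\exists z\,N(\bar x,z)\leftarrow T(\bar x)$ is a generating rule and the placeholder $y$ is not in $\bar b$. We call $y$ the *newborn* of $\sigma$. For each seed $\sigma$ and tuple $\bar u$ of distinct placeholders from $\bar b$, up to renaming, we add to $\Pi$ the *projection rule*

$$T_{\sigma,\bar u}(\bar u)\leftarrow T(\bar b).$$

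Here $T_{\sigma,\bar u}$ is fresh and placeholders are read as variables. These rules preserve $(\star)$, the width bound and the old part of $\mathfrak C$.

The system has the following *unknowns*, each ranging over subsets of $\mathbb R$:

- $E_\alpha$, for every ground $\alpha$;
- $X_{\sigma,\alpha}(s)$, for every $s\in\mathbb R$, seed $\sigma$ with newborn $y$, and atom $\alpha$ with $y\in\mathrm{pl}(\alpha)\subseteq\mathrm{pl}(\sigma)$.

Pairs $(\sigma,\alpha)$ are taken up to renaming of placeholders. Intuitively, $X_{\sigma,\alpha}(s)$ is the truth set of $\alpha$ when $y$ is born at $s$ with birth atom $\sigma$. The *level* of an unknown is $|\mathrm{pl}(\alpha)|$, a number between $0$ and $w$.

A *scenario* consists of the following.

1. An instance $\beta\leftarrow B$ of a plain rule. Harmless variables are replaced by constants from $C$, and harmful ones by such constants or placeholders. Let $M=\mathrm{pl}(\beta)$.
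2. If $M\neq\emptyset$, a seed $\sigma_0$ with newborn $y_0\in M\subseteq\mathrm{pl}(\sigma_0)$. In this case let $Y_0=\mathrm{pl}(\sigma_0)$. If $M=\emptyset$, let $Y_0=\emptyset$.
3. An enumeration $y_1,\dots,y_k$ of the placeholders of $B$ outside $Y_0$. Let $Y_i=Y_0\cup\{y_1,\dots,y_i\}$.
4. For $1\le i\le k$, a seed $\sigma_i$ with newborn $y_i$ and $M\subseteq\mathrm{pl}(\sigma_i)$. Each placeholder of $\sigma_i$ is either in $Y_i$ or *private*, meaning that it occurs nowhere else in the scenario.

For $1\le i\le k$, let $\gamma_i=T_{\sigma_i,\bar u}(\bar u)$, where $\bar u$ lists $\mathrm{pl}(\sigma_i)\cap Y_{i-1}$. The *atoms of the scenario* are $\beta$, the $\gamma_i$ and the relational atoms of $B$. By $(\star)$ and item 4, each non-ground one contains $M$. It therefore contains some $y_i$ with $i\ge0$, and we call the largest such $i$ its *owner*. The owner of $\gamma_i$, if any, is less than $i$.

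Given reals $s_0,\dots,s_k$, we put

$$[\alpha]=\begin{cases}E_\alpha,&\text{if $\alpha$ is ground},\\ X_{\sigma_i,\alpha}(s_i),&\text{if $\alpha$ has owner $i$ and }\mathrm{pl}(\alpha)\subseteq\mathrm{pl}(\sigma_i),\\ \emptyset,&\text{otherwise.}\end{cases}$$

The set $[B]$ is computed from these sets by the semantics of Section 2. The system has three kinds of *clauses*:

- **(data)** $\iota\subseteq E_\alpha$, for every $\alpha@\iota\in\mathcal D$;
- **(birth)** $s_0\in X_{\sigma,\sigma}(s_0)$, for every seed $\sigma$ and all $s_0$;
- **(rule)** for every scenario and all $s_0,\dots,s_k$: if $s_i\in[\gamma_i]$ for $1\le i\le k$, then $[B]\subseteq[\beta]$.

By monotonicity, the system has a least solution. The *level* of a clause is that of the unknown in its conclusion. Since the non-ground atoms of a scenario contain $M$, we have the following key property.

**(L)** In a clause of level $j\ge1$, every unknown has level 0, or has level greater than $j$, or has level $j$ and parameter $s_0$. If $j=w$, then $k=0$.

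**Lemma 5.** *In the least solution, $E_\alpha$ is the truth set of $\alpha$ in $\mathfrak C$, for every ground $\alpha$.*

*Proof.* We first construct a solution from $\mathfrak C$. Let $E_\alpha=\|\alpha\|$. Let $X_{\sigma,\alpha}(s)$ be the intersection of the sets $\|\alpha\theta\|$ over all substitutions $\theta$ of domain elements for placeholders such that $s\in\|\sigma\theta\|$. Clauses (data) and (birth) clearly hold.

For (rule), assume its premises. If $M\ne\emptyset$, take any $\theta$ on $Y_0$ with $s_0\in\|\sigma_0\theta\|$. For $i=1,\dots,k$, we extend $\theta$ so that $s_i\in\|\sigma_i\theta\|$. The atom $\gamma_i$ is ground or has an owner less than $i$, so $s_i\in[\gamma_i]\subseteq\|\gamma_i\theta\|$. Only its projection rule derives this atom. Hence there are values for the private placeholders that make the trigger of $\sigma_i$ true at $s_i$. The generating rule then supplies a value for $y_i$.

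In the end, $[\alpha]\subseteq\|\alpha\theta\|$ for every atom $\alpha$ of the scenario. Thus $[B]\subseteq\|B\theta\|\subseteq\|\beta\theta\|$. As $\theta$ was arbitrary on $Y_0$, we obtain $[B]\subseteq[\beta]$.

Conversely, take any solution. Reading nulls as placeholders, we prove the following by induction on $\xi$. Suppose $\alpha$ holds at $t$ in $\mathfrak C^\xi$. If $\alpha$ is ground, then $t\in E_\alpha$. Otherwise $t\in X_{\sigma,\alpha}(s)$, where $\sigma$ and $s$ are the birth atom and birth time of the youngest null of $\alpha$.

Data, birth atoms and limit stages are immediate. Suppose that an instance $\beta\leftarrow B$ of a plain rule has $B$ true at $t$ in $\mathfrak C^\xi$. Let $M$ be the set of nulls of $\beta$. If $M\neq\emptyset$, let $y_0$ be its youngest member, with birth atom $\sigma_0$ and birth time $s_0$. List the nulls of $B$ not in $\sigma_0$ (all of them if $M=\emptyset$) as $y_1,\dots,y_k$, in order of non-decreasing rank. Let $s_i$ be the birth time of $y_i$. Let $\sigma_i$ be its birth atom, with the nulls outside $Y_k$ renamed to private placeholders.

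We check that this is a scenario. A parent of $y_i$ has smaller rank, so it lies in $Y_{i-1}$ if it lies in $Y_k$. Suppose $M\ne\emptyset$ and $i\ge1$. The null $y_i$ occurs in a safe atom of $B$, which is true somewhere and contains $M$. So $M\cup\{y_i\}$ is a clique. As $y_i$ is neither $y_0$ nor a parent of $y_0$, it is the youngest member of this clique. Hence $M\subseteq\mathrm{pl}(\sigma_i)$.

Let $\alpha$ be a non-ground atom of the scenario that is true somewhere in $\mathfrak C^\xi$, and let $i$ be its owner. By Lemma 4 and the order of the ranks, $y_i$ is its youngest null and $\mathrm{pl}(\alpha)\subseteq\mathrm{pl}(\sigma_i)$. So the induction hypothesis shows that $[\alpha]$ includes the truth set of $\alpha$ in $\mathfrak C^\xi$. The same holds for ground atoms. In particular, $t\in[B]$.

By Lemma 3(iii), the trigger of $y_i$ holds at $s_i$ before stage $\xi$, for $1\le i\le k$. Therefore $\gamma_i$ holds at $s_i$ in $\mathfrak C^\xi$, and $s_i\in[\gamma_i]$. Clause (rule) now gives $t\in[\beta]$, as required. ∎

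### 3.3 Encoding solutions by words

We first make all numbers integers, using the ruler technique of Wałęga et al. (2019). Multiply all numbers by a power of 2 so that the endpoints of ranges become integers. Let $0=f_0<\dots<f_{m-1}$ list 0 and the fractional parts of the endpoints in the data. Choose an increasing bijection $h$ of $\mathbb R$ with

$$h(n+f_i)=mn+i\quad(n\in\mathbb Z),\qquad h(t+1)=h(t)+m.$$

Then $t-s\in\varrho$ iff $h(t)-h(s)\in m\varrho$. So applying $h$ to the data and multiplying all ranges by $m$ preserves consistency.

We keep only the unknowns that occur in clauses. Let $\ell\ge2$ be an upper bound on

- the total length of the clauses, written with the $s_i$ as variables;
- the finite endpoints of ranges;
- the number $(k+2)^{k+1}$, for every scenario.

A scenario consists of a rule instance and $O(|\Pi|)$ seeds, each with $O(|\Pi|)$ arguments. So, in terms of the original input, we can take

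$$\ell\le(|\Pi|+|\mathcal D|)^{\mathrm{poly}(|\Pi|)}. \tag{3}$$

Let $\mathcal G$ be the group of increasing bijections $g$ of $\mathbb R$ with $g(0)=0$ and $g(t+1)=g(t)+1$. They preserve the relations $t-s\in\varrho$ and the data intervals, and so map solutions to solutions. The least solution is therefore *invariant*: for all $g\in\mathcal G$,

$$g(E_\alpha)=E_\alpha,\qquad g(X_{\sigma,\alpha}(s))=X_{\sigma,\alpha}(g(s)).$$

The points of $\mathbb Z\cup(s+\mathbb Z)$ cut each block $[p,p+1)$, $p\in\mathbb Z$, into two or four *pieces*, which are points and open intervals. These pieces are the orbits of the stabiliser of $s$ in $\mathcal G$. So, in an invariant assignment, $X_{\sigma,\alpha}(s)$ is a union of pieces and is described by at most four bits per block. For $s\in(n,n+1)$, the bits depend only on $n$.

It follows that invariant assignments correspond exactly to the following collections of words indexed by $\mathbb Z$:

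- a word $e$, whose letter at $p$ gives the two bits of block $p$ for every $E_\alpha$;
- for $1\le j\le w$ and $n\in\mathbb Z$, a word $u^j_n$, whose letter at $p$ gives the bits of block $p$ for all $X_{\sigma,\alpha}(n)$ and $X_{\sigma,\alpha}(n+\frac12)$ of level $j$.

We use nondeterministic automata on $\mathbb Z$-words that can see position 0. They have one Büchi condition for the left and one for the right. Union, intersection and projection are standard. We need two more facts.

- An LTL formula with past and future operators and $n$ subformulas has an equivalent automaton with $2^{O(n)}$ states, by the usual tableau construction (cf. Vardi & Wolper, 1994).
- Universality is decidable in space polynomial in the number of states and the length of a letter, provided that transitions can be checked in that space. Indeed, pairing positions $p$ and $-1-p$ gives an ordinary Büchi automaton of quadratic size, to which the algorithm of Sistla, Vardi and Wolper (1987) applies.

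**Lemma 6.** *Fix a (birth) or (rule) clause. Consider words with tracks for $e$, for marked positions $n_0,\dots,n_k$, and for the word $u^j_{n_i}$ describing each unknown $X_{\sigma_i,\alpha}(s_i)$ of the clause. There is an LTL formula with $\ell^{O(1)}$ subformulas saying that the clause holds for all $s_0,\dots,s_k$ with integer parts $n_0,\dots,n_k$.*

*Proof.* Let $Q=k+2$. Some $g\in\mathcal G$ moves all the $s_i$ into $\frac1Q\mathbb Z$. It therefore suffices to take a conjunction over at most $Q^{k+1}\le\ell$ choices of fractional parts. Fix one of them.

Call the points of $\frac1Q\mathbb Z$ and the open intervals between them *sections*. Each set $[\alpha]$ is a union of sections, and membership of a section is given by a bit of the current letter. Ranges have integer endpoints, so the truth sets of all subformulas of $B$ are unions of sections too.

On the sequence of sections, each metric operator is expressed by an LTL formula of size polynomial in $Q\ell$ in its operands. This is the translation of Brandt et al. (2018, Section 3). Reading $2Q$ sections as one letter costs another polynomial factor. The conditions $s_i\in[\gamma_i]$ and (birth) are tests at the marked positions. ∎

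Each level still has infinitely many words. Call a family $(u_n)_{n\in\mathbb Z}$ of words over an alphabet $\Gamma$ *$\kappa$-narrow* if, for every $p$,

- the words $u_n$ with $n<p$ have at most $\kappa$ different restrictions to $[p,\infty)$, and
- the words $u_n$ with $n>p$ have at most $\kappa$ different restrictions to $(-\infty,p]$.

Such a family fits into one word. Write $[\kappa]=\{1,\dots,\kappa\}$. A *$\kappa$-code* is a $\mathbb Z$-word whose letter at $p$ consists of a symbol $o_p\in\Gamma$, numbers $a_p,b_p\in[\kappa]$ and tables $r_p,l_p\colon[\kappa]\to\Gamma\times[\kappa]$. It describes the family given by

$$u_n(n)=o_n,\qquad i_{n+1}=a_n,\qquad (u_n(p),i_{p+1})=r_p(i_p)\quad\text{for }p>n,$$

and symmetrically, using $b_n$ and $l_p$, for $p<n$. Every $\kappa$-narrow family has a $\kappa$-code: just number the restrictions at each $p$.

Given a code and a marked position $n$, an automaton with $O(\kappa)$ states can follow $u_n$. To the left of $n$ it guesses the indices, which are forced by $b_n$. Together with Lemma 6, this yields:

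$(\dagger)$ Suppose that the words needed by a set of (birth) and (rule) clauses are given explicitly or by codes with parameter at most $\kappa\ge2$. Then an automaton with $\kappa^{\ell^{O(1)}}$ states can guess a clause and the remaining marked positions, and verify that the clause fails.

For a sufficiently large absolute constant $c$, set

$$\kappa_w=2^{\ell^c},\qquad \kappa_j=2^{\kappa_{j+1}^{\ell^c}}\quad(1\le j<w).$$

**Lemma 7.** *In the least solution, the family $(u^j_n)_{n\in\mathbb Z}$ is $\kappa_j$-narrow, for $1\le j\le w$.*

*Proof.* We use downward induction on $j$. Keep the unknowns of level 0 and of levels above $j$ at their least values. Call a word $v$ *closed at $n$* if, when used in place of $u^j_n$, it satisfies all clauses of level $j$ with $s_0\in[n,n+1)$. By (L), this condition involves no other word of level $j$.

The word $u^j_n$ is closed at $n$. We claim that it lies bitwise below every $v$ closed at $n$. Replace $u^j_n$ in the least solution by its bitwise meet with $v$. The clauses of level $j$ with $s_0\in[n,n+1)$ still hold, by monotonicity. By (L), the other clauses of level at least $j$ do not mention the changed unknowns. Clauses of lower level use them only in premises. So we again have a solution, and the claim follows from leastness.

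Fix $p$ and $n,n'<p$. Let $v_{n,n'}$ agree with $u^j_n$ before $p$ and with $u^j_{n'}$ from $p$ on. Suppose $v_{n,n'}$ is closed at $n$ and $v_{n',n}$ is closed at $n'$. By the claim, each of $u^j_n$ and $u^j_{n'}$ then lies below the other on $[p,\infty)$, so they coincide there. It remains to divide the numbers $n<p$ into at most $\kappa_j$ classes within which this supposition holds.

If $j=w$, then $k=0$ and there are no higher levels. By Lemma 6, closedness is an LTL property of $e$, $v$ and the marked position $n$, with $\ell^{O(1)}$ subformulas. It is recognised by an automaton with at most $\kappa_w$ states. Choose an accepting run for each $(u^w_n,n)$, and classify $n$ by the state between positions $p-1$ and $p$. Runs in the same class can be spliced.

If $j<w$, the higher levels have $\kappa_{j+1}$-codes by the induction hypothesis. By $(\dagger)$, there is an automaton with at most $\kappa_{j+1}^{\ell^c}$ states that reads $e$, these codes, $v$ and the marked position $n$, and accepts iff $v$ is *not* closed at $n$. Classify $n$ by the set of states reached between $p-1$ and $p$ by those left half-runs on $(u^j_n,n)$ that satisfy the left Büchi condition. There are at most $\kappa_j$ classes.

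Let $n$ and $n'$ be in the same class. An accepting run on $(v_{n,n'},n)$ would give one on $(u^j_{n'},n')$, which is impossible. So $v_{n,n'}$ is closed at $n$, and likewise $v_{n',n}$ is closed at $n'$.

The argument for restrictions to $(-\infty,p]$ is symmetric. ∎

### 3.4 Upper and lower bounds

We can now prove our main complexity result.

**Theorem 8.** *Let $w\ge0$. Consistency checking and query answering for anchored programs of width at most $w$ are*

- *$(w+1)$-ExpSpace-complete for combined complexity, with hardness for linear programs of arity at most $w$;*
- *$w$-ExpSpace-complete for data complexity, with hardness for a warded program.*

*Without a bound on the width, both problems are Tower-complete, already for linear programs.*

*Proof.* By Proposition 2, it suffices to consider consistency.

*Upper bounds.* For $w=0$, they are due to Brandt et al. (2018) and Wałęga et al. (2019). Let $w\ge1$.

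We build an automaton $\mathcal V$ that reads a word $e$ and a $\kappa_j$-code for each level $j$. It accepts iff the invariant assignment they describe violates a clause or has $E_\bot\neq\emptyset$. It checks (birth) and (rule) by $(\dagger)$. It finds violations of (data) by counting from position 0, which takes $2^{O(\ell)}$ states.

If $\mathcal V$ rejects some word, there is a solution with $E_\bot=\emptyset$. Then $\Pi$ and $\mathcal D$ are consistent by Lemmas 3 and 5. Conversely, if they are consistent, the least solution has $E_\bot=\emptyset$. By Lemma 7, it is described by a word, which $\mathcal V$ rejects.

The automaton has $\kappa_1^{\ell^{O(1)}}\le\exp_w(\ell^{O(1)})$ states. Its letters and transitions can be handled in the same amount of space. So universality of $\mathcal V$ is decidable in space $\exp_w(\ell^{O(1)})$. By (3), $\ell$ is polynomial for fixed $\Pi$ and exponential in general. This gives all the upper bounds.

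*Lower bounds.* We use nulls to build ever longer yardsticks, in the manner of Stockmeyer (1974). Write $A^{+d}$ for the punctual diamond that holds at $t$ iff $A$ holds at $t-d$, where $d$ may be negative.

Suppose $A_1$ and $A_2$ hold only at integers. Then the rule $B(\bar x)\leftarrow A_1(\bar x)\land A_2(\bar x)$ has the same effect as the linear rules

$$J(\bar x)\leftarrow\Diamond^-_{[0,1/4)}A_1(\bar x),\qquad J(\bar x)\leftarrow\Diamond^-_{[1/4,1/2]}A_2(\bar x),\qquad B(\bar x)\leftarrow\boxplus_{[0,1/2]}J(\bar x), \tag{4}$$

with fresh $J$. Indeed, $J$ holds only within the intervals $[n,n+\frac12]$, and it fills one of them iff both $A_i$ hold at $n$. Simulating conjunction by a box goes back to Wałęga et al. (2020). All conjunctions over a common tuple below are abbreviations of this kind.

A *$j$-delay of length $L$* from $A$ to $B$, written $B\Leftarrow A$, is a set of rules with fresh auxiliary predicates. For $j$-tuples $\bar a$, it makes $B(\bar a)$ true at $n+L$ whenever $A(\bar a)$ is true at an integer $n$. It has no other effect on the non-auxiliary predicates.

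Such delays, with $L\ge4$, let us run a deterministic Turing machine on a tape of $L$ cells whose end markers $\vdash$ and $\dashv$ are never crossed. A *cell content* is a tape symbol, possibly paired with a state. Let $f(a,b,c)$ be the next content of a cell holding $b$ whose neighbours hold $a$ and $c$. A neighbour matters only if it carries a head moving into the cell.

We take the rules below, for all cell contents $a,b,c$. Every predicate has the same $j$ arguments, which we omit.

$$\begin{aligned}
&C_{\dashv}\leftarrow\mathsf{Go}^{-1},&& C_{(q_0,\vdash)}\leftarrow\mathsf{Go},&& \mathsf{End}\Leftarrow\mathsf{Go},\\
&C_{\dashv}\leftarrow\mathsf{End}^{-1},&& \mathsf{Left}\leftarrow\mathsf{End}^{-2},&& \mathsf{Left}\leftarrow\mathsf{Left}^{-1},\\
&\mathsf{Right}\leftarrow\mathsf{Right}^{+1},&& C_{\mathrm{blank}}\leftarrow\mathsf{Left}\land\mathsf{Right},\\
&\mathsf{See}_{abc}\leftarrow C_a^{+1}\land C_b\land C_c^{-1},&& C_{f(a,b,c)}\Leftarrow\mathsf{See}_{abc}.
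\end{aligned}\tag{5}$$

Suppose that, for some tuple, $\mathsf{Go}$ holds only at $n$. Suppose also that an input of length $m\le L-2$ is written at $n+1,\dots,n+m$, and that $\mathsf{Right}$ is given at $n+m+1$. The first three lines of (5) put $\dashv$ at $n-1$ and complete the initial configuration on $n,\dots,n+L-1$. By induction on positions, every integer from $n-1$ on receives exactly one cell content, and configuration $i$ occupies $n+iL,\dots,n+(i+1)L-1$. Adjacent configurations do not interfere, as the head never crosses a marker.

Now fix a machine that counts in binary on an empty tape. It runs for at least $2^{L-2}$ steps, then enters a special state on $\vdash$ exactly once, and then idles. Let $\mathit{done}$ be the corresponding cell content. Given $(j+1)$-delays of length $L$, take (5) for this machine, with arguments $(\bar x,z)$, and add

$$\exists z\,\mathsf{Go}(\bar x,z)\leftarrow A(\bar x),\qquad \mathsf{Right}(\bar x,z)\leftarrow\mathsf{Go}(\bar x,z)^{+1},\qquad B(\bar x)\leftarrow C_{\mathit{done}}(\bar x,z).$$

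Each moment at which $A(\bar a)$ holds creates its own null, and so its own run. We thus obtain a $j$-delay of some fixed length at least $2^{L-2}\cdot L\ge2^L$. It uses a constant number of $(j+1)$-delays. Starting from $w$-delays of length $L$, we get 0-delays of length at least $\exp_w(L)$, at the cost of a factor $2^{O(w)}$ in size.

Finally, take (5) with $j=0$ for a machine deciding the problem to be reduced. Put $\mathsf{Go}@[0,0]$, the input and $\mathsf{Right}@[m+1,m+1]$ into the data. Derive $\bot$ from each accepting cell content. If the tape is long enough, the program and data are inconsistent iff the machine accepts. It remains to supply the $w$-delays.

For combined complexity, let the machine use space $\exp_{w+1}(p(m))$, with a polynomial $p(m)\ge m$. We use the single rule $B(\bar x)\leftarrow A(\bar x)^{+L}$, with $L=2^{p(m)}+4$ written in binary. The resulting program is linear and of arity at most $w$. Taking $w=m$ gives an exponential-time reduction from acceptance in space $\exp_m(1)$, and so Tower-hardness.

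For data complexity, let the machine use space $\exp_w(p(m))$. The data contains a chain of constants with $L=p(m)+4$ links, described by $\mathsf{First}$, $\mathsf{Next}$ and $\mathsf{Last}$ at all times. The $w$-delay is

$$\begin{aligned}
K(\bar x,u)&\leftarrow A(\bar x)\land\mathsf{First}(u),\\
K(\bar x,u')&\leftarrow K(\bar x,u)^{+1}\land\mathsf{Next}(u,u'),\\
B(\bar x)&\leftarrow K(\bar x,u)\land\mathsf{Last}(u).
\end{aligned}$$

The variables $u$ and $u'$ are harmless. So the program is warded, has width $w$, and does not depend on the input.

Deterministic space classes are closed under complement, so all lower bounds hold for consistency as well. ∎

The following consequence will be used in Section 5.

**Corollary 9.** *Let $\Pi$ be anchored, let all intervals in $\mathcal D$ be $[0,0]$, and let $\alpha$ be a ground atom. The truth set of $\alpha$ in $\mathfrak C$ is effectively a finite union of sets $I+d\,\mathbb N$, where $I$ is an interval and $d$ is a dyadic rational.*

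*Proof.* Take $w\ge1$. For such data, the rescaling is multiplication by a power of 2. Remove the test for $\bot$ from $\mathcal V$. The rejected words then describe solutions, including the least one. So the bits of $\|\alpha\|$ form the bitwise meet of the $E_\alpha$-tracks of all rejected words. After pairing positions $p$ and $-1-p$, this is a single $\omega$-word definable in the monadic second-order theory of $(\mathbb N,<)$. By Büchi's (1962) theorem, it is effectively ultimately periodic. ∎

## 4. Non-anchored joins

A *join rule* has the form $P(\bar\tau)\leftarrow P_1(\bar\tau_1)\land\dots\land P_k(\bar\tau_k)$. Its *shape* is the tuple $(V_1,\dots,V_k;V)$ of the sets of variables in $\bar\tau_1,\dots,\bar\tau_k$ and $\bar\tau$, up to renaming.

A shape is *anchored* if the $V_i$ can be split into two groups with no common variable, such that every set in the first group includes $V$ and no set in the second meets $V$. For a set $\Sigma$ of shapes, let $\mathcal L(\Sigma)$ be the class of programs built from linear rules and join rules with shapes in $\Sigma$.

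**Theorem 10.** *If all shapes in $\Sigma$ are anchored, then consistency checking for $\mathcal L(\Sigma)$ is Tower-complete. Otherwise it is undecidable, even for a fixed program in $\mathcal L(\Sigma)$.*

*Proof.* A join rule with an anchored shape is anchored in every program. So the first claim follows from Theorem 8.

Let $(V_1,\dots,V_k;V)\in\Sigma$ be non-anchored. Then one of the following holds:

1. there are $x\in V$, a variable $y$ and indices $i,i'$ with $x,y\in V_i$, $y\in V_{i'}$ and $x\notin V_{i'}$;
2. there are $x,y\in V$ that lie in no common $V_i$.

Indeed, suppose that both fail. Then the sets containing a given $x\in V$ share no variable with the remaining sets, and this group is the same for all $x\in V$. So the shape is anchored.

We show that, for predicates holding only at integers, the shape can simulate

$$B(x)\leftarrow R(x,y)\land A(y). \tag{6}$$

Take a join rule $P(\bar v)\leftarrow\bigwedge_i P_i(\bar v_i)$ of this shape, with distinct fresh predicates and no constants. Let $^\circ$ replace all variables except $x$ and $y$ by a fixed constant. For each $i$, add the linear rule

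- $P_i(\bar v_i^\circ)\leftarrow A(y)$, if $y\in V_i$ and $x\notin V_i$;
- $P_i(\bar v_i^\circ)\leftarrow R(x,y)$, otherwise.

In case 1, the join succeeds exactly when $R(x,y)\land A(y)$ holds. We add $B(x)\leftarrow P(\bar v^\circ)$. In case 2, it succeeds exactly when $A(y)\land\exists y'\,R(x,y')$ holds. We add $K(x,y)\leftarrow P(\bar v^\circ)$, conjoin $K$ with $R$ by (4), and project the result onto $x$.

With (6), we store each configuration of a fixed universal Turing machine on the timeline of a separate object. The rules

$$\exists x\,R_0(x,y)\leftarrow\mathsf{Node}(y),\qquad\mathsf{Node}(x)\leftarrow R_0(x,y),$$

$$R(x,y)\leftarrow R_0(x,y),\qquad R(x,y)\leftarrow R(x,y)^{+1},\qquad R(x,y)\leftarrow R(x,y)^{-1}$$

and the fact $\mathsf{Node}(a_0)@[0,0]$ create a chain $a_0,a_1,\dots$ in which $R(a_{i+1},a_i)$ holds at all integers.

The data gives the non-blank part of the initial configuration on $a_0$. It also has $\mathsf{Left}(a_0)$ and $\mathsf{Right}(a_0)$ immediately to the left and right of that part. These two predicates propagate as in (5), and here each of them implies $C_{\mathrm{blank}}$. We define $\mathsf{See}_{abc}$ as in (5) and use the instances

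$$C_{f(a,b,c)}(x)\leftarrow R(x,y)\land\mathsf{See}_{abc}(y)$$

of (6). By induction, $a_i$ carries configuration $i$. Deriving $\bot$ from the halting cell contents reduces the halting problem to inconsistency. ∎

That rule (6) is a source of undecidability was known (Lanzinger et al., 2023; Bourgaux et al., 2025). Theorem 10 shows that, among join shapes, it is the only source.

## 5. Rewriting to datalogMTL

The high data complexity in Theorem 8 arises because anonymous objects can consult the data after their birth. We now consider programs in which they cannot. A program is *self-contained* if, in each of its rules,

- every relational body atom contains all dangerous variables, and
- in each conjunct with a harmful variable, $\top$ does not occur and all relational atoms have the same variables.

Such programs are anchored. They include datalogMTL and all linear programs. They also include Horn *DL-Lite* with metric operators on concepts and roles, once each $\exists R$ is named by a unary predicate. The rules added in Proposition 2 are self-contained whenever the query meets the second condition.

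**Theorem 11.** *Every self-contained program $\Pi$ can be effectively transformed into a datalogMTL program $\Pi'$ such that, over every data instance in the signature of $\Pi$, the two programs derive the same ground facts in that signature, including $\bot$. Hence consistency checking for $\Pi$ is in PSpace for data complexity. No such transformation runs in elementary time.*

*Proof.* We adapt the tree-witness rewriting of Kikot, Kontchakov and Zakharyaschev (2012). Put $\Pi$ in normal form. It remains self-contained, and $(\star)$ holds.

A null without parents is its own *root*. Any other null of $\mathfrak C$ inherits the root of its parents. This is well defined by Lemma 4 and induction on rank, and all nulls of a true atom have the same root.

*Claim.* Let an atom containing a null with root $f_N(\bar c,s)$ be true at $t$ in $\mathfrak C$. Then it is true at $t$ in the canonical model of $\Pi$ and the single fact $T(\bar c)$ at $s$.

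This follows by induction on stages. The birth atom of the root is immediate. The trigger of any other null with this root contains a parent with the same root. If the head of a plain rule contains the null, then so does every relational atom of the body, and we apply monotonicity.

We now define $\Pi'$. Take a plain rule, a set $Z$ of its harmful variables that are not in the head, and a partition of the conjuncts meeting $Z$ into groups that share no variable of $Z$. Quantifying the $Z$-variables of a group gives a query $q(\bar v)$. Replace each group by a fresh atom $Q_q(\bar v)$, and add the resulting rule to $\Pi'$. We do this for all choices, including $Z=\emptyset$.

Next, take such a query $q(\bar v)$ and the body predicate $T$ of a generating rule. Take, up to renaming, tuples $\bar u$ for $T$ and $\bar u'$ for $\bar v$, made of variables and constants of $\Pi$, with all variables of $\bar u'$ in $\bar u$. Read the variables as fresh constants. Let $S$ be the truth set of $q(\bar u')$ in the canonical model of $\Pi$ and $T(\bar u)@[0,0]$.

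Apply Corollary 9 to $\Pi$ extended with a rule deriving a fresh nullary atom from $q(\bar u')$. It gives $S$ as a finite union of sets $I+d\,\mathbb N$. We may assume that each $I$ lies on one side of 0. For each of these sets, add to $\Pi'$ the rules

$$K(\bar u)\leftarrow\Diamond^-_I\,T(\bar u),\qquad K(\bar u)\leftarrow K(\bar u)^{+d},\qquad Q_q(\bar u')\leftarrow K(\bar u),$$

with fresh $K$. If $I$ lies to the left of 0, use $\Diamond^+_{-I}$ instead. Together, these rules derive $Q_q(\bar u')$ throughout $s+S$ whenever $T(\bar u)$ holds at $s$.

For soundness, interpret $Q_q$ in $\mathfrak C$ by $q$, and give the predicates $K$ their least interpretations. By Lemma 3(i), applied after a shift of time, all rules of $\Pi'$ are satisfied.

For completeness, we show by induction on stages that $\Pi'$ derives every ground fact of $\mathfrak C$. Suppose a plain rule derives a ground atom at $t$. Let $Z$ be the set of variables sent to nulls. The conjuncts without $Z$-variables are covered by the induction hypothesis. Each other conjunct has a safe relational atom containing all its variables, so its nulls have a single root. Group these conjuncts by root.

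Consider a group $q$ with root $f_N(\bar c,s)$. By the Claim, it is true at $t$ in the canonical model of $T(\bar c)$ at $s$. The values of its free variables are therefore in $\bar c$ or in $\Pi$. Hence $t-s\in S$ for the corresponding $\bar u$ and $\bar u'$. By repeated use of Lemma 3(iii), $T(\bar c)$ holds at $s$ at an earlier stage, so $\Pi'$ derives it. Then $\Pi'$ derives the required $Q_q$-atom at $t$. This holds for every group, so $\Pi'$ derives the head.

The PSpace bound now follows from that of Wałęga et al. (2019). An elementary transformation, followed by the ExpSpace algorithm of Brandt et al. (2018), would contradict the Tower-hardness of linear programs. ∎

## 6. Conclusions and Future Work

We showed that datalogMTL can be extended with recursive existential rules over dense time, with no change of semantics, provided that the joins are anchored. Among classes obtained by adding join shapes to linear rules, this condition is also necessary. Each additional anonymous object in a rule head costs exactly one exponential, in both combined and data complexity. For linear rules and Horn *DL-Lite*, this cost depends on the ontology and query alone, as they can be compiled into plain datalogMTL.

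Our classification does not cover restrictions of other kinds, such as stickiness or limits on the predicates to which temporal operators apply. It would be interesting to combine them with anchoring. It would also be useful to identify the self-contained programs that have nonrecursive rewritings, and so can be evaluated by the SQL algorithm of Brandt et al. (2018).

## References

Arenas, M., Gottlob, G., & Pieris, A. (2014). Expressive languages for querying the semantic web. In *Proc. PODS*.

Artale, A., Kontchakov, R., Kovtunova, A., Ryzhikov, V., Wolter, F., & Zakharyaschev, M. (2022). First-order rewritability and complexity of two-dimensional temporal ontology-mediated queries. *JAIR*, 75.

Bellomarini, L., Sallinger, E., & Gottlob, G. (2018). The Vadalog system: Datalog-based reasoning for knowledge graphs. *PVLDB*, 11(9).

Bourgaux, C., Gnatenko, A., & Thomazo, M. (2025). Analysing temporal reasoning in description logics using formal grammars. In *Proc. ECAI*. arXiv:2508.00575.

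Brandt, S., Kalaycı, E. G., Ryzhikov, V., Xiao, G., & Zakharyaschev, M. (2018). Querying log data with metric temporal logic. *JAIR*, 62, 829–877.

Büchi, J. R. (1962). On a decision method in restricted second order arithmetic. In *Logic, Methodology and Philosophy of Science*. Stanford University Press.

Calì, A., Gottlob, G., & Kifer, M. (2013). Taming the infinite chase: Query answering under expressive relational constraints. *JAIR*, 48.

Calì, A., Gottlob, G., & Lukasiewicz, T. (2012). A general Datalog-based framework for tractable query answering over ontologies. *Journal of Web Semantics*, 14.

Gottlob, G., & Pieris, A. (2015). Beyond SPARQL under OWL 2 QL entailment regime: Rules to the rescue. In *Proc. IJCAI*.

Gutiérrez-Basulto, V., Jung, J. C., & Kontchakov, R. (2016). Temporalized $\mathcal{EL}$ ontologies for accessing temporal data: Complexity of atomic queries. In *Proc. IJCAI*.

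Kikot, S., Kontchakov, R., & Zakharyaschev, M. (2012). Conjunctive query answering with OWL 2 QL. In *Proc. KR*.

Lanzinger, M., Nissl, M., Sallinger, E., & Wałęga, P. A. (2023). Temporal Datalog with existential quantification. In *Proc. IJCAI*, 3277–3285.

Schmitz, S. (2016). Complexity hierarchies beyond elementary. *ACM Transactions on Computation Theory*, 8(1).

Sistla, A. P., Vardi, M. Y., & Wolper, P. (1987). The complementation problem for Büchi automata with applications to temporal logic. *Theoretical Computer Science*, 49.

Stockmeyer, L. J. (1974). *The Complexity of Decision Problems in Automata Theory and Logic*. Ph.D. thesis, MIT.

Vardi, M. Y., & Wolper, P. (1994). Reasoning about infinite computations. *Information and Computation*, 115(1).

Wałęga, P. A., Cuenca Grau, B., Kaminski, M., & Kostylev, E. V. (2019). DatalogMTL: Computational complexity and expressive power. In *Proc. IJCAI*.

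Wałęga, P. A., Cuenca Grau, B., Kaminski, M., & Kostylev, E. V. (2020). Tractable fragments of Datalog with metric temporal operators. In *Proc. IJCAI*, 1919–1925.
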